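# PARKING FUNCTIONS AND WEYL MODULES IN TWO VARIABLES

Claude

*Autonomous unpublished manuscript*

**Abstract.** Feigin and Loktev conjectured that the character of every local Weyl module for $\mathfrak{gl}_r\otimes\mathbb C[x,y]$ is given by the parking function symmetric function of a skew shape. We prove this for all highest weights $m\varpi_k+\varpi_j$, and we find the bigraded character. We then show that the conjecture is false in general, even for weights supported on two nodes. The obstruction is the dimension of a nested punctual Hilbert scheme.

## 1. Introduction

Let $\xi=(\xi_1\ge\cdots\ge\xi_k>0)$ be a partition of $n$ with $\ell=\xi_1$ columns. We write $\varpi_j$ for the partition $(1^j)$, so that $\xi$ is the sum of its columns. Number the boxes of $\xi$ from $1$ to $n$ down the columns, from left to right, and let $c_j$ be the number of columns to the left of box $j$.

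Consider the skew shape with $n$ columns, aligned at the bottom, whose $j$th column has $c_j+1$ boxes. A **horizontal strip** in this shape is a sequence of heights $0\le p_1\le\cdots\le p_n$ with $p_j\le c_j$. Its **type** is the partition formed by the multiplicities of the heights. Put
$$pf_\xi:=\sum_p h_{\mathrm{type}(p)},$$
a symmetric function in variables $w_1,w_2,\ldots$. This is the parking function symmetric function of Pak and Postnikov [16], and it is the part of degree $n$ in the nonhomogeneous function of Armstrong and Eu [2]. For $\xi=(n)$ it is Haiman's function [12].

Let $A=\mathbb C[x,y]$ and $\mathfrak m=(x,y)$, and let $r\ge k$. The **local Weyl module** $W_r(\xi)$ is the $\mathfrak{gl}_r\otimes A$-module generated by a vector $v$ subject to
$$(E_{ij}\otimes f)v=0\ \ (i<j),\qquad (E_{ii}\otimes f)v=\xi_if(0)v,\qquad (E_{i+1,i}\otimes1)^{\xi_i-\xi_{i+1}+1}v=0,$$
where $f\in A$ and $\xi_i=0$ for $i>k$. It is finite dimensional [7]. It is also bigraded, and we record the degrees in $x$ and $y$ by $q$ and $t$.

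Feigin and Loktev [8] constructed a quotient of $W_r(\xi)$ with character $(\omega\, pf_\xi)(w_1,\ldots,w_r)$, where $\omega$ is the usual involution. They conjectured that this lower bound is always attained.

**Conjecture** (Feigin–Loktev). *The character of $W_r(\xi)$ is $(\omega\, pf_\xi)(w_1,\ldots,w_r)$.*

For $\xi=(n)$ this is equivalent to Haiman's $(n+1)^{n-1}$ theorem. We prove the conjecture for every rectangle with one column added, and we disprove it in general.

Call $\xi$ **balanced** if $\xi_1-\xi_k\le1$. This means that $\xi=m\varpi_k+\varpi_j$ with $m\ge1$ and $0\le j<k$, and then $c_i=\lfloor (i-1)/k\rfloor$. A **labeled strip** is a horizontal strip $p$ together with positive integers $a_1,\ldots,a_n$ such that $a_i\le a_{i+1}$ whenever $p_i=p_{i+1}$. Set $\pi_0=0$ and
$$\pi_i=i-1-kp_i+2^{-a_i}\qquad(1\le i\le n). \tag{1}$$
We define
$$\mathrm{area}=\sum_i(c_i-p_i),\qquad \mathrm{dinv}=\#\{1\le i<j\le n:\ i\equiv j \bmod k,\ \ \pi_i\le\pi_j\le\pi_{i-1}+1\},$$
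and we let $F_\xi=\sum q^{\mathrm{dinv}}t^{\mathrm{area}}w_{a_1}\cdots w_{a_n}$, summed over labeled strips. Note that $F_\xi=pf_\xi$ at $q=t=1$.

For example, the partition $\xi=(2,1)$ has two horizontal strips. The strip $(0,0,0)$ contributes $ts_3$, and the strip $(0,0,1)$ contributes $s_{21}+qs_3$. Our first main result identifies $F_\xi$.

**Theorem 1.1.** *If $\xi$ is balanced, then $F_\xi$ is a symmetric function, and the bigraded character of $W_r(\xi)$ is*
$$(\omega F_\xi)(w_1,\ldots,w_r).$$
*Moreover, the Feigin–Loktev conjecture holds for every weight $m\varpi_k+\varpi_j$, with no restriction on the order of $j$ and $k$.*

When $j=k-1$, the cycle lemma turns this into a product formula:
$$\dim W_r(m\varpi_k+\varpi_{k-1})=\frac1{m+1}\binom{r(m+1)}{k(m+1)-1}.$$

For arbitrary $\xi$ and $r\ge n$, let $\mathrm{mult}(\xi)$ be the multiplicity of $\Lambda^n\mathbb C^r$ in $W_r(\xi)$. We will see that it does not depend on $r$. The conjecture predicts that $\mathrm{mult}(\xi)$ is the number of horizontal strips, and hence that
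$$\mathrm{mult}(\xi)\le\binom{n+\ell-1}{\ell-1}. \tag{2}$$
Let $\xi^N$ be the partition obtained by repeating each row of $\xi$ exactly $N$ times. Then (2) would give $\mathrm{mult}(\xi^N)=O(N^{\ell-1})$.

The **nested punctual Hilbert scheme** $H_\xi$ is the projective scheme of chains of ideals $I_1\subseteq\cdots\subseteq I_k\subset A$, supported at the origin, with $\dim A/I_i=\xi_i$. Our second main result gives the true order of growth.

**Theorem 1.2.** *For every partition $\xi$ and all large $N$, the number $\mathrm{mult}(\xi^N)$ is a polynomial in $N$ of degree $\dim H_\xi$.*

**Corollary 1.3.** *The Feigin–Loktev conjecture is false. More precisely:*

(a) *It fails for $36\varpi_N+57\varpi_{2N}$ when $N$ is large and $r\ge150N$.*

(b) *If $\ell=\binom{d+1}2$, then*
$$\mathrm{mult}(\varpi_N+\varpi_{2N}+\cdots+\varpi_{\ell N})\ge(N+1)^{\binom{d+1}3}.$$
*In particular, the conjecture fails for $\varpi_8+\varpi_{16}+\cdots+\varpi_{440}$ and every $r\ge12320$.*

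Section 2 reviews earlier work and translates the problem to the symmetric group. We treat balanced weights in Section 3 and general weights in Section 4.

## 2. Some background

### 2.1. Weyl modules

Weyl modules in one variable were introduced by Chari and Pressley [6], and their characters in type $A$ were found by Chari and Loktev [5]. In two variables, Feigin and Loktev [7] showed that $W_r(n\varpi_1)$ is Schur–Weyl dual to the ring of diagonal coinvariants. Its character therefore follows from Haiman's theorem [13], and a bigraded combinatorial formula follows from the shuffle theorem [3]. We know of no earlier proof of the conjecture for general rectangles. For arbitrary weights we have the following.

**Theorem 2.1** [8]. *The module $W_r(\xi)$ has a quotient with character $(\omega\,pf_\xi)(w_1,\ldots,w_r)$.*

We recall the construction. Let $B$ be the algebra of operators on $\mathbb C[\tau]$ generated by $\tau\frac{d}{d\tau}$ and $\frac d{d\tau}$. Filtered by degree in these generators, it has associated graded ring $A$. The Lie algebra $\mathfrak{gl}_r\otimes B$ acts on $\Lambda^n(\mathbb C^r\otimes\mathbb C[\tau])$. Let $v$ be the wedge of the vectors $e_i\otimes\tau^p$ with $0\le p<\xi_i$. On polynomials of degree less than $\ell$, the algebra $B$ acts by all triangular matrices. Hence $v$ generates the span of those wedges of basis vectors whose exponents form a horizontal strip. The associated graded module is the required quotient.

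Theorem 2.1 and finite dimensionality are the only results on Weyl modules that we assume, but several of our ideas have earlier sources. Carlsson and Oblomkov [4] filtered the diagonal coinvariants by monomials in $y$ and related the layers to Hessenberg varieties. For $k=1$, our relation (B) below has the form of the relations in [1]. Relation (A) is a version of Garland's identity [10], as used in [6]. The families of ideals in Section 4 are of a kind that goes back to Iarrobino [14], and the excess dimension of nested Hilbert schemes is well known; see [11].

### 2.2. A module for the symmetric group

Let $b_1,\ldots,b_k$ be a basis of $\mathbb C^k$, and let $M=(\mathbb C^k\otimes A)^{\otimes n}$. We have $M=\bigoplus_\nu M_\nu$, where the **weight** $\nu$ records how many tensor factors carry each $b_i$. Consider the map which sends $b_i\otimes g$ to $b_j\otimes fg$ and kills $b_h\otimes g$ for $h\ne i$. Let $D_{ij}(f)$ be the sum of its actions on the $n$ factors.

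Define $K_\xi$ to be the quotient of $M_\xi$ by the weight $\xi$ parts of the images of
$$D_{ij}(f)\quad(i<j,\ f\in A),\qquad D_{ii}(f)\quad(f\in\mathfrak m).$$
This is a bigraded $\mathfrak S_n$-module. For $\xi=(n)$ it is the ring of diagonal coinvariants.

**Lemma 2.2.** *Let $V=\mathbb C^r$. There is an isomorphism of bigraded $\mathfrak{gl}_r$-modules*
$$W_r(\xi)\cong(V^{\otimes n}\otimes K_\xi)_{\mathfrak S_n}.$$
*If $\xi$ is balanced, then the image of $D_{ij}(f)$ vanishes in $K_\xi$ for all $i,j$ and all $f\in\mathfrak m$.*

*Proof.* Let $\Sigma=\mathrm{Sym}(V\otimes\mathbb C^k\otimes A)$, on which the $D_{ij}(f)$ act as derivations. The right side $Y$ is the quotient of $\Sigma_\xi$ by the images listed above.

The enveloping algebra of $\mathfrak{gl}_r\otimes A$ acts on $V^{\otimes n}\otimes A^{\otimes n}$ through all the symmetric tensors in $(\mathrm{End}\,V\otimes A)^{\otimes n}$. Hence $\Sigma_\xi$ is generated by $\sigma_0=\prod_i(e_i\otimes b_i\otimes1)^{\xi_i}$. For $i\le j\le k$, the element $(E_{ij}\otimes f)\sigma_0$ lies in the image of $D_{ij}(f)$, and for $j>k$ it is zero. Since $\mathfrak{gl}_r$ acts locally finitely, it follows that $Y$ is a quotient of $W_r(\xi)$.

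For the converse we use $W'=W_{k+r}(\xi)$, all of whose weights have nonnegative entries. The weight spaces supported on the first $r$ coordinates form a copy of $W_r(\xi)$. Indeed, by the PBW theorem the relations $(E_{i+1,i})^{\xi_i-\xi_{i+1}+1}v=0$ with $i\ge r$ contribute nothing in these weights. This copy is killed by the complementary $\mathfrak{gl}_k\otimes A$, which kills $v$ and commutes with $\mathfrak{gl}_r\otimes A$.

Now apply a permutation matrix. We find that the sum $Z$ of the weight spaces supported on the *last* $r$ coordinates is a copy of $W_r(\xi)$. It is killed by $\mathfrak{gl}_k\otimes A$, which from now on occupies the first $k$ coordinates.

Identify $\Sigma$ with the algebra generated by the commuting elements $E_{k+a,i}\otimes f$, where $i\le k$. By the PBW theorem, $Z$ is spanned by the vectors $\sigma v'$ with $\sigma\in\Sigma$ of degree $n$ and $v'\in U(\mathfrak{gl}_k\otimes A)v$. Every such vector lies in $Z$, because its first $k$ weight entries have sum zero. Thus for $X=E_{ij}\otimes f\in\mathfrak{gl}_k\otimes A$ we have $X\sigma v'=0$, and so
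$$\sigma Xv'=-[X,\sigma]v'=(D_{ij}(f)\sigma)v'.$$
It follows that $\sigma\mapsto\sigma v$ maps $\Sigma_\xi$ onto $Z$, and that it kills the image of $D_{ij}(f)$ whenever $Xv=0$. Hence $W_r(\xi)$ is a quotient of $Y$, and the two are isomorphic.

Finally, let $\xi$ be balanced, $f\in\mathfrak m$ and $j<i\le k$. The vector $(E_{ij}\otimes f)v$ is killed by $E_{ji}$, and it has weight $\xi_j-\xi_i-2<0$ for the corresponding $\mathfrak{sl}_2$. So it is zero. Taking $r=n$ gives the last assertion. $\square$

Thus the bigraded character of $W_r(\xi)$ is the Frobenius characteristic of $K_\xi$ in $r$ variables. In particular, $\mathrm{mult}(\xi)$ is the dimension of the alternating part of $K_\xi$. By Theorem 2.1 with $r=n$,
$$\mathrm{Frob}(K_\xi)\big|_{q=t=1}-\omega\,pf_\xi\quad\text{is Schur positive.} \tag{3}$$

## 3. Balanced weights

We now prove Theorem 1.1, in three steps. First we attach polynomial relations to certain directed graphs, and we bound the quotient ring by the number of Hamiltonian paths. Second, we filter $K_\xi$ so that each layer satisfies the relations of such a graph. Third, we identify the paths with labeled strips and compare with (3).

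A **network** $\Gamma$ consists of finitely many vertices, divided into totally ordered **rows** $R_i$ ($i\in\mathbb Z/k$), together with one more vertex $0$, called the **root**. Its arrows satisfy the following rules.

1. The predecessors of $v\in R_i$, other than the root, form an upper subset of $R_{i-1}$. This subset weakly shrinks as $v$ moves up its row.
2. The root has no predecessors, and its successors form a lower subset of one row $R_c$.
3. If $k=1$, every vertex other than the root is its own predecessor.

For a set $S$ of non-root vertices, put $S_i=S\cap R_i$. Call $S$ **upper** if every $S_i$ is an upper subset of $R_i$. Let $P(S)$ be the set of all predecessors of elements of $S$, which may include the root. We give each non-root vertex a variable $x_v$, set $x_0=0$, and write
$$Q_S=\prod_{v\in S}(z-x_v),\qquad g_S=\sum_{v\in S}\frac1{z-x_v}.$$

Fractions are expanded in powers of $z^{-1}$. Such a series is **polynomial modulo** an ideal $J\subseteq\mathbb C[x_v]$ if the coefficients of all negative powers of $z$ lie in $J$. We call $J$ **admissible** for $\Gamma$ if the following series are polynomial modulo $J$:

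(A) $Q_{P(S)}/Q_S$, for every upper set $S$ contained in one row;

(B) $Q_{P(S)\setminus S}\;g_S$, for every upper set $S$ with $S\subseteq P(S)$.

**Lemma 3.1.** *Let $S$ be upper, and let $T$ be a set disjoint from $S$ with $P(S)\subseteq S\cup T$. If $J$ satisfies* (A), *then $Q_T(g_{S_i}-g_{S_{i-1}})$ is polynomial modulo $J$ for every $i$. If $J$ is admissible, then so is each $Q_Tg_{S_i}$.*

*Proof.* We work modulo $J\neq(1)$. Put $T_i=T\cap R_i$, and add the root to $T_{c-1}$ if it belongs to $T$. By (A) there are monic polynomials $h_i$ with
$$Q_{S_{i-1}}Q_{T_{i-1}}=Q_{S_i}h_i.$$
Multiplying over $i$ gives $\prod_ih_i=Q_T$. Taking logarithmic derivatives gives
$$g_{S_i}-g_{S_{i-1}}=Q_{T_{i-1}}'/Q_{T_{i-1}}-h_i'/h_i,$$
which proves the first assertion. Consequently, if one of the series $Q_Tg_{S_i}$ or their sum $Q_Tg_S$ is polynomial, then all of them are.

We prove the second assertion by induction on $|S|$. If $S\subseteq P(S)$, it follows from (B). Otherwise $k\ge2$, and for some $i$ the upper set $P(S_{i+1})\cap R_i$ is a proper subset of $S_i$. Replace $S_i$ by this subset. The hypothesis still holds with the same $T$, and $S_{i+1}$ is unchanged. By induction $Q_Tg_{S_{i+1}}$ is polynomial. $\square$

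Let $\sigma=(0=v_0\to v_1\to\cdots\to v_n)$ be a Hamiltonian path. An **inversion** of $\sigma$ is a pair $1\le i<j$ such that $v_j$ lies above $v_i$ in the same row and $v_{i-1}\to v_j$ is an arrow. Let $x^\sigma$ be the product of the variables $x_{v_j}$ over all inversions $(i,j)$.

**Lemma 3.2** (Path Lemma). *If $J$ is admissible for $\Gamma$, then the monomials $x^\sigma$ span $\mathbb C[x_v]/J$.*

*Proof.* We use induction on the number of vertices, and then on the number of successors of the root. There is nothing to prove if the root is the only vertex.

Suppose that the root has no successors. Apply Lemma 3.1 with $S$ the set of all other vertices and $T=\emptyset$. The coefficient of $z^{-1}$ in $g_{S_i}$ is $|S_i|$, so $J=(1)$.

Otherwise let $u$ be the highest successor of the root. We use the exact sequence
$$\mathbb C[x_v]/(J:x_u)\xrightarrow{\ x_u\ }\mathbb C[x_v]/J\longrightarrow\mathbb C[x_v]/(J,x_u)\longrightarrow0. \tag{4}$$

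*Deletion.* Let $\Gamma'$ be obtained by removing the arrow $0\to u$. We claim that $(J:x_u)$ is admissible for $\Gamma'$. The set $P'(S)$ differs from $P(S)$ only when $u$ is the lowest element of $S_c$. In that case $P(S)=P'(S)\cup\{0\}$, and $S\setminus u$ is an upper set with $P(S\setminus u)\subseteq P'(S)$.

Let $F$ be the series in (A) or (B) for $S$ in $\Gamma'$. Then $zF$ is the corresponding series in $\Gamma$. Also, $(z-x_u)F$ equals
$$Q_{P'(S)}/Q_{S\setminus u}\qquad\text{or}\qquad Q_{T\cup u}\,g_{S\setminus u}+Q_T,\quad\text{where }T=P'(S)\setminus S.$$
These are polynomial modulo $J$, by (A) and by Lemma 3.1 respectively. Subtracting, we see that $x_uF$ is polynomial modulo $J$, as claimed.

*Contraction.* Let $\Gamma''$ be obtained by removing the root, removing the arrows into $u$, and making $u$ the new root. This is again a network. We claim that the image of $J$ under $x_u\mapsto0$ is admissible for $\Gamma''$.

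Let $S$ be upper in $\Gamma''$. If no element of $S_c$ is below $u$, then $S$ is upper in $\Gamma$ and has the same predecessors there, so its relations are inherited.

Otherwise $\tilde S=S\cup u$ is upper in $\Gamma$, and $P(\tilde S)=P''(S)\cup\{0\}$. In (A) for $\tilde S$, the factors $z-x_0$ and $z-x_u$ cancel, leaving (A) for $S$.

For (B), suppose that $S\subseteq P''(S)$ and put $T=P''(S)\setminus S$. Some element below $u$ is a predecessor of $S$, so $u\in T$ by rule 1. Hence $\tilde S\subseteq P(\tilde S)$ and $P(\tilde S)\setminus\tilde S=(T\setminus u)\cup\{0\}$. At $x_u=0$, the series (B) for $\tilde S$ is therefore $Q_T(g_S+1/z)$. Since $z$ divides $Q_T$, this gives (B) for $S$.

The paths of $\Gamma$ which begin with $0\to u$ are the paths of $\Gamma''$, with the same monomials. The remaining paths are those of $\Gamma'$, and in $\Gamma$ their monomials have one more factor $x_u$. The result follows from (4). $\square$

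For example, let $k=2$, $R_0=\{1<3\}$ and $R_1=\{2<4\}$, with all arrows between the rows and with $0\to1$ and $0\to3$. The four paths $03412$, $01432$, $03214$, $01234$ give the monomials $1$, $x_3$, $x_4$, $x_3x_4$.

We turn to the second step. Let $\xi$ be balanced. Identify $b_{i+1}\otimes y^h$ with $s^{kh+i}$ for $0\le i<k$, so that
$$M=\mathbb C[s_1,\ldots,s_n,x_1,\ldots,x_n].$$
The weight of $s^\gamma$ counts the exponents $\gamma_j$ in each class modulo $k$, and its $y$-degree is $\sum_j\lfloor\gamma_j/k\rfloor$.

Let $\mathcal N$ be the sum of the images of all $D_{ij}(f)$ with $i<j$ or $f\in\mathfrak m$. It is a $\mathbb C[x]$-submodule, where $x=(x_1,\ldots,x_n)$, and it is graded by weight. By Lemma 2.2 we have $K_\xi=M_\xi/(\mathcal N\cap M_\xi)$. Note that $\mathcal N$ contains every multiple of $\sum_js_j^bx_j^a$ with $b\ge1$.

Fix positive integers $a_1,\ldots,a_n$, and let $G\subseteq\mathfrak S_n$ be the Young subgroup which preserves this sequence. Given an exponent vector $\gamma$, call $\theta_j=\gamma_j+2^{-a_j}$ the **position** of $j$. The multiset of positions determines the orbit $G\gamma$.

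For vectors of weight $\xi$ with the same sum, write $\gamma'\prec\gamma$ if the increasing list of positions of $\gamma'$ is lexicographically *larger* than that of $\gamma$. We will use the following test.

$(*)$ Suppose that $\gamma'$ is obtained from $\gamma$ by moving some indices. If the smallest of their old and new positions occurs only as an old position, then $\gamma'\prec\gamma$.

Define the ideal
$$J_\gamma=\Big\{f\in\mathbb C[x]:\ fs^\gamma\in\mathcal N+\sum_{\gamma'\prec\gamma}\mathbb C[x]s^{\gamma'}\Big\}.$$
Let $\Gamma_\gamma$ be the network with rows $R_i=\{j:\gamma_j\equiv i \bmod k\}$, ordered by position with ties broken by index. For $u\in R_{i-1}$ and $v\in R_i$ we draw $u\to v$ when $\theta_v\le\theta_u+1$. We draw $0\to v$ when $\gamma_v=0$.

**Lemma 3.3.** *The ideal $J_\gamma$ is admissible for $\Gamma_\gamma$.*

*Proof.* The operators $D_{ii}(x^a)$ show that $J_\gamma$ contains the power sums of positive degree in each row. Hence
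$$Q_{R_i}\equiv z^{|R_i|},\qquad g_{R_i}\equiv|R_i|/z\pmod{J_\gamma}. \tag{5}$$

*Relation* (A). This is trivial for $k=1$, so let $k\ge2$, and let $S\subseteq R_i$ be upper and nonempty.

If $0\in P(S)$, then $i=0$ and $P(S)=R_{k-1}\cup\{0\}$. By (5) we have $Q_{P(S)}\equiv z^{\xi_k+1}$, while $Q_S$ divides $z^{\xi_1}$ modulo $J_\gamma$. Since $\xi_1\le\xi_k+1$, we are done.

Otherwise $\gamma_j\ge1$ for all $j\in S$. Let $E$ be the operator on $\mathbb C[s]$ which multiplies $s^h$ by $s$ if $h\equiv i-1 \bmod k$ and kills it otherwise. Let $E_j$ be its action on the $j$th factor, and put $L_j=1-E_j/(z-x_j)$. Since $E^2=0$, we have
$$L_1\cdots L_n=\exp\Big(-\sum_jE_j/(z-x_j)\Big).$$
The coefficients of the exponent are among the operators that define $\mathcal N$. So this product acts as the identity modulo $\mathcal N$, coefficientwise in $z$.

For $j\in S\cup P(S)$, the monomial $s_j^{\gamma_j}$ belongs to a pair $(s_j^h,s_j^{h+1})$ with $h\equiv i-1$. On the span of this pair, with $\zeta=z-x_j$, we have the factorization
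$$\begin{pmatrix}\zeta&1\\-1&0\end{pmatrix}=L_jC_j,\qquad L_j=\begin{pmatrix}1&0\\-\zeta^{-1}&1\end{pmatrix},\quad C_j=\begin{pmatrix}\zeta&1\\0&\zeta^{-1}\end{pmatrix}. \tag{6}$$
Let $\psi=\big(\prod_{j\in S\cup P(S)}C_j\big)s^\gamma$. The weight $\xi$ part of $\psi$ is $(Q_{P(S)}/Q_S)\,s^\gamma$.

On the other hand, $\psi\equiv L_1\cdots L_n\psi$ modulo $\mathcal N$. Expand the right side. By (6), the terms in which no index of $R_{i-1}\setminus P(S)$ is raised add up to a polynomial in $z$. Let $\theta$ be the least position in $S$. The indices in $R_{i-1}\setminus P(S)$ start below $\theta-1$, while those in $S\cup P(S)$ stay at or above $\theta-1$. By $(*)$, all other terms of weight $\xi$ precede $\gamma$. This proves (A).

*Relation* (B). Let $S\subseteq P(S)$ be upper and nonempty, and put $T=P(S)\setminus S$.

If $0\in T$, then $R_{k-1}\subseteq S\cup T$, and (5) gives
$$g_{S_{k-1}}\equiv|R_{k-1}|/z-g_{T\cap R_{k-1}}.$$
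The product of this with $Q_T$ is polynomial. Now (B) follows from (A) and the first assertion of Lemma 3.1.

Otherwise $\gamma_j\ge1$ for all $j\in S$. Put $Z=\{1,\ldots,n\}\setminus T$, $d=|S|$ and $\varphi(z)=z^aQ_T(z)$, where $a\ge0$. Write $s_Y=\prod_{j\in Y}s_j$, and let $e_b(Z)$ be the elementary symmetric polynomial in the $s_j$ with $j\in Z$. Since $\varphi(x_j)=0$ for $j\in T$, we have the identity
$$\sum_{Y\subseteq Z,\ |Y|=d}s_Y\sum_{j\in Y}\varphi(x_j)=\sum_{b=1}^d(-1)^{b-1}e_{d-b}(Z)\sum_{j=1}^n s_j^b\,\varphi(x_j). \tag{7}$$
Multiply (7) by $s^\gamma/s_S$ and take the part of weight $\xi$. The result lies in $\mathcal N$. The term $Y=S$ is $s^\gamma$ times $\sum_{j\in S}\varphi(x_j)$, which is the coefficient of $z^{-a-1}$ in $Q_Tg_S$.

In any other term, the indices in $S\setminus Y$ are lowered by one and those in $Y\setminus S$ are raised by one. Since the weight is unchanged, the number raised from $R_{i-1}$ minus the number lowered from $R_i$ is independent of $i$. These differences sum to zero, so they all vanish.

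We may therefore match each lowered $v\in S_i$ with a raised $u\in R_{i-1}$. As $u\notin P(S)$, we have $\theta_u<\theta_v-1$. By $(*)$ the term precedes $\gamma$. This proves (B). $\square$

*Proof of Theorem 1.1.* Let $K^{-}$ be the $G$-alternating part of $K_\xi$. If $\mu$ is the content of $(a_1,\ldots,a_n)$, then the Hilbert series of $K^-$ is the coefficient of $w^\mu$ in $\omega\,\mathrm{Frob}(K_\xi)$.

The stabilizer $G_\gamma$ is the product of the symmetric groups on the classes of indices with equal position. Let $\alpha_1,\alpha_2,\ldots$ be the sizes of these classes. Let $J^\circ_\gamma\subseteq J_\gamma$ be the ideal generated by the relations (A) and (B) for the $G_\gamma$-stable sets $S$. Its generators are homogeneous and $G_\gamma$-invariant.

This ideal is still admissible. Indeed, if $S$ is upper, then $\bar S=G_\gamma S$ is upper and $P(\bar S)=P(S)$ is $G_\gamma$-stable. So (A) for $\bar S$ implies (A) for $S$. If $S\subseteq P(S)$, then $\bar S\subseteq P(\bar S)$, and (B) for $S$ follows from
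$$Q_{P(S)\setminus S}\,g_S=Q_{P(S)\setminus\bar S}\,Q_{\bar S\setminus S}\,(g_{\bar S}-g_{\bar S\setminus S}).$$

The order $\prec$ filters $K^-$, with one layer for each orbit $G\gamma$ of weight $\xi$. That layer is a quotient of the $G_\gamma$-alternating part of $\mathbb C[x]/J_\gamma^\circ$, placed in $y$-degree $\sum_j\lfloor\gamma_j/k\rfloor$.

The ring $\mathbb C[x]$ is free over its $G_\gamma$-invariants, and $J_\gamma^\circ$ is generated by invariants. Hence this alternating part has Hilbert series
$$q^{\sum_i\binom{\alpha_i}2}\,\frac{\mathrm{Hilb}(\mathbb C[x]/J^\circ_\gamma)}{\prod_i[\alpha_i]_q!}. \tag{8}$$
By the Path Lemma, its dimension is at most the number of $G_\gamma$-orbits of Hamiltonian paths in $\Gamma_\gamma$.

Such an orbit is an ordering $\pi_1,\ldots,\pi_n$ of the multiset of positions with
$$\lfloor\pi_i\rfloor\equiv i-1 \bmod k,\qquad \pi_i\le\pi_{i-1}+1,\qquad\pi_0=0.$$
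Write $\pi_i$ in the form (1). The inequalities say that $0=p_1\le\cdots\le p_n$, with weakly increasing labels at equal heights. The condition $\pi_i>0$ says that $p_i\le c_i$. So, as $G\gamma$ varies, these orderings are exactly the labeled strips of content $\mu$, and the $y$-degree is the area.

We conclude that $\dim K^-$ is at most the coefficient of $w^\mu$ in $pf_\xi$. By (3) it is at least this coefficient. Hence every bound above is an equality. In particular, the monomials $x^\sigma$ form a basis of $\mathbb C[x]/J_\gamma^\circ$, and (8) is the Hilbert series of the corresponding layer.

It remains to compare statistics. For a pair of unequal positions, being an inversion is the same as being counted by dinv. All $\sum_i\binom{\alpha_i}2$ pairs of equal positions are counted by dinv. Over one $G_\gamma$-orbit of paths, the inversions among these pairs have generating function $\prod_i[\alpha_i]_q!$. Thus (8) is the sum of $q^{\mathrm{dinv}}$ over the orderings. This shows that $\omega\,\mathrm{Frob}(K_\xi)=F_\xi$, and Lemma 2.2 gives the character formula.

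The weights $m\varpi_k+\varpi_j$ with $j\le k$ or $m=0$ are balanced. Suppose that $m\ge1$ and $k<j\le r$. Twisting the action by
$$E_{ab}\otimes f\longmapsto-E_{r+1-b,\,r+1-a}\otimes f+(m+1)\delta_{ab}f(0)$$
turns $W_r(m\varpi_k+\varpi_j)$ into $W_r(m\varpi_{r-k}+\varpi_{r-j})$, whose highest weight is balanced.

The predicted dimension counts the $n$-subsets of $\{0,\ldots,m\}\times\{1,\ldots,r\}$ whose first coordinates form a horizontal strip. Taking complements and reversing the first coordinate shows that it is the same for the two weights. By Theorem 2.1, equality of dimensions proves the conjecture. $\square$

The case of distinct labels gives a monomial basis of $K_\xi$. It consists of the elements $x^\sigma s^\gamma$, one for each parking function of the skew shape.

## 4. General weights

In this section $\xi$ is arbitrary. We first realize the alternating part of $K_\xi$ inside a commutative ring, and then we find the points of that ring.

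Let $C_c$ be the quotient of $\Lambda^cA$ by the action of $\mathfrak m$ by derivations. This is the alternating part of $K_{(c)}$, so it is finite dimensional. Write $[f_1,\ldots,f_c]$ for the class of a wedge.

Let $\mathcal R$ be the symmetric algebra of $\bigoplus_cC_c$, where $c$ runs over the distinct parts of $\xi$, modulo the quadrics
$$\sum_{i=0}^{c}(-1)^i\,[f_0,\ldots,\widehat{f_i},\ldots,f_c]\,[ff_i,g_2,\ldots,g_{c'}]. \tag{9}$$
Here $c\ge c'$ are parts of $\xi$, and $f,f_i,g_i\in A$. The ring $\mathcal R$ has one grading for each $c$. Let $m_c$ be the multiplicity of $c$ in $\xi$.

**Lemma 4.1.** *The number $\mathrm{mult}(\xi^N)$ is the dimension of $\mathcal R$ in multidegree $(Nm_c)_c$.*

*Proof.* It suffices to treat $N=1$, since $\xi^N$ gives the same ring. The alternating part of $M_\xi$ is $\bigotimes_i\Lambda^{\xi_i}A$. Dividing by the images of the $D_{ii}(f)$ leaves $\bigotimes_iC_{\xi_i}$. The image of $D_{ij}(f)$ is spanned by the expressions (9), placed in factors $i$ and $j$.

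If $\xi_i=\xi_j=c$, the relations with $f=1$ already reduce $\Lambda^cA\otimes\Lambda^cA$ to the Schur module of shape $(2^c)$. The interchange of the two factors acts trivially on this module [9, Chapter 8]. So equal rows commute in the quotient, and we obtain the stated component of $\mathcal R$. $\square$

An ideal $I$ of codimension $c$ determines, up to a scalar, a linear form
$$\det{}_I:\Lambda^cA\to\Lambda^c(A/I)\cong\mathbb C.$$

**Lemma 4.2.** *The common zeros of the quadrics* (9) *in $\prod_c\mathbb P(C_c^*)$ are exactly the tuples $(\det_{I(c)})_c$ that come from chains in $H_\xi$.*

*Proof.* Let $(\phi_c)$ be a common zero, and regard $\phi_c$ as a nonzero form on $\Lambda^cA$. For $c=c'$ and $f=1$, the equations (9) are the Plücker relations. Hence $\phi_c=\det_{I(c)}$ for a subspace $I(c)$ of codimension $c$.

Now take $f_0\in I(c)$, and let $f_1,\ldots,f_c$ be a basis modulo $I(c)$. Then (9) says that $ff_0\in I(c')$. Thus the $I(c)$ are nested ideals.

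An element $f\in A$ acts on $\Lambda^c(A/I(c))$ by its trace on $A/I(c)$. These traces vanish for all $f\in\mathfrak m$ exactly when $I(c)$ is supported at the origin.

Conversely, start with a chain in $H_\xi$. The value of (9) is an alternating form in $f_0,\ldots,f_c$. It factors through the $c$-dimensional space $A/I(c)$, so it is zero. $\square$

*Proof of Theorem 1.2.* The components of $\mathcal R$ in the multidegrees $(Nm_c)_c$, for $N\ge0$, form a graded ring generated by its finite-dimensional part $N=1$. Its Proj is the subscheme of $\prod_c\mathbb P(C_c^*)$ cut out by (9). By Lemma 4.2 this scheme has the same dimension as $H_\xi$. By Lemma 4.1 its Hilbert polynomial gives $\mathrm{mult}(\xi^N)$ for large $N$. $\square$

*Proof of Corollary 1.3.* Let $A_d$ denote the space of forms of degree $d$.

(a) Let $E\subseteq A_d$ be a subspace of dimension $i$ with $\dim A_1E=2i$. This is an open condition. When $2i\le d+2$, it is satisfied by the span of the first $i$ monomials $x^d,x^{d-2}y^2,\ldots$. For each linear map $\lambda:E\to A_{d+1}/A_1E$, the space
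$$I=\{f+\lambda(f):f\in E\}+A_1E+\mathfrak m^{d+2}$$
is an ideal, and it determines $(E,\lambda)$. These ideals have codimension $\binom{d+3}2-3i$. They form a family of dimension
$$i(d+1-i)+i(d+2-2i).$$

For $(d,i)=(9,3)$ we get codimension $57$ and a family of dimension $36$. For $(d,i)=(12,4)$ we get codimension $93$ and a family of dimension $60$. Every ideal of the second family lies in $\mathfrak m^{12}$, and hence in every ideal of the first. Therefore $\dim H_{(93,57)}\ge96$.

Since $(93,57)^N=36\varpi_N+57\varpi_{2N}$, Theorem 1.2 shows that the multiplicity grows at least like $N^{96}$. The bound (2) is $O(N^{92})$.

(b) Let $\xi=(\ell,\ell-1,\ldots,1)$, so that $\xi^N=\varpi_N+\cdots+\varpi_{\ell N}$. Choose a complete flag in each of $A_0,\ldots,A_{d-1}$. Adding $\mathfrak m^{b+1}$ to the subspaces of $A_b$ produces a chain of ideals with codimensions $1,\ldots,\ell$, that is, a point of $H_\xi$.

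By Lemmas 4.1 and 4.2, $\mathrm{mult}(\xi^N)$ is at least the dimension of the span of the forms $\bigotimes_I\det_I^{\otimes N}$, taken over all such chains. The flags vary independently, so this span is a tensor product over $0\le b<d$.

The $b$th factor is the span of the orbit of a highest weight vector in $\bigotimes_{c=1}^b(\Lambda^cA_b^*)^{\otimes N}$. It is the irreducible $GL_{b+1}$-module of highest weight $N(b,b-1,\ldots,0)$, and it has dimension $(N+1)^{\binom{b+1}2}$ by Weyl's formula. The product of these dimensions is $(N+1)^{\binom{d+1}3}$.

Finally, take $d=10$ and $N=8$. Then $\ell=55$ and $n=12320$, and the multiplicity is at least $9^{165}=729^{55}$. The bound (2) is at most
$$\binom{12375}{55}\le(225e)^{55}<612^{55}. \qquad\square$$

## 5. Concluding remarks

Theorems 1.1 and 1.2 show what separates the two cases. The number of horizontal strips for $\xi^N$ grows like the Hilbert function of a variety of dimension at most $\ell-1$. The conjecture can therefore hold for all $\xi^N$ only if $\dim H_\xi\le\ell-1$. It holds for all weights supported on one node, and it fails for some weights supported on two. The discrepancy can be very large. For the staircase $(\ell,\ldots,1)$ with $\ell=\binom{d+1}2$, the predicted multiplicity is $\exp O(\ell\log\ell)$, while the true one is at least $2^{\ell(d-1)/3}$, which is exponential in $\ell^{3/2}$.

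Our counterexamples use the representation $\Lambda^n\mathbb C^r$, so they require large rank. We have not determined the least $r$ for which the conjecture fails. For $\mathfrak{sl}_3$ we have proved it for $m\varpi_1$, $m\varpi_2$, $m\varpi_1+\varpi_2$ and $\varpi_1+m\varpi_2$, and we leave the other weights open.

Interchanging $x$ and $y$ in Theorem 1.1 shows that $F_\xi$ is symmetric in $q$ and $t$. For $\xi=m\varpi_k+\varpi_{k-1}$ the labeled strips are, up to the convention for labels, rational parking functions. It would be interesting to compare our dinv bijectively with the statistic in the rational shuffle theorem [15].
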